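# A Short Proof of the Optimal DoF Region for the Asymmetric Two-Pair MIMO Two-Way Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we give a short, self-contained proof of the theorem of Liu, Tao, and Yuan on the optimal degrees of freedom (DoF) region of the two-pair MIMO two-way relay channel (TWRC) with arbitrary antenna numbers. First, we obtain all the outer bounds beyond the cut-set bounds from one chain-rule identity. Then, we achieve the region with one amplify-and-forward scheme that serves every antenna configuration. The two users of a pair share as many signal directions as their channels allow, and the relay serves each pair after projecting out the other. The scheme needs no generalized signal alignment and no division into antenna regimes, and it treats integer and fractional DoF tuples alike. The proof covers both constant and time-varying channels. The optimal sum DoF follows as a single formula.

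## I. Introduction

In the two-way relay channel (TWRC), two users exchange messages through a relay. Each user knows what it has sent, so the relay may forward a mixture of the two signals without separating them [2], [3]. When several pairs share one multi-antenna relay, each pair also interferes with the others. The degrees of freedom (DoF) region describes, to first order at high signal-to-noise ratio, which rates remain possible.

DoF results for such networks build on signal alignment, which Lee, Lim, and Chun introduced for the MIMO Y channel [4]. Later work covers the asymmetric Y channel [5], four-user networks [6], and multi-way relay channels [7]. The symmetric two-pair channel is treated in [8] by generalized signal alignment (GSA). As reported in [6], it was also studied by Wang and Jafar. Liu, Tao, and Yuan [1] determined the whole DoF region of the two-pair channel for arbitrary antenna numbers.

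Their proof is the only one of the full theorem that we know. Its achievability part designs a relay compression matrix jointly with the precoders, in three antenna regimes comprising seven cases. It refers to other papers for the proof of its GSA lemma and for fractional DoF tuples. Its converse treats two-rate and three-rate bounds separately, and splits a message into parts associated with subspaces.

In this work, we prove the same theorem with less machinery. Suppose that the signal spaces of users 1 and 2 meet at the relay in $k$ dimensions. Then $d_1$ and $d_2$ streams from these users fit into $\max\{d_1,d_2,d_1+d_2-k\}$ dimensions. The main constraints of the theorem say exactly that the streams of either remaining user fit beside them. Hence it suffices for the relay to project out one pair and forward what is left to the other. The converse performs the same count with mutual information.

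Several ingredients come from earlier work, as listed in Table I. The closest schemes are those of [5] and [10]. In [5], the relay uses one projection per user pair, but the signals within a pair are fully aligned. In [10], the alignment is partial, but all users have equal antenna and stream numbers. Our contribution is to show that such a scheme reaches the entire region of [1], including its fractional points, and to give a converse without cases.

**Table I. Earlier ideas used in this paper**

| Idea | Setting | Reference |
|---|---|---|
| Alignment in the intersection of two signal spaces | MIMO Y channel | [4] |
| Suppression of inter-pair interference at the relay | Multi-pair TWRC, single-antenna users | [9] |
| One projection per pair in each phase | Asymmetric MIMO Y channel | [5] |
| Partial alignment with self-interference cancellation | Symmetric multi-pair MIMO TWRC | [10] |
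| Genie messages, with an extra term for the intersection | Multi-way relay channels | [5], [6], [1] |
| Symbol extension and nonvanishing determinants | Interference channel | [11] |
| Wrap-around assignment | Scheduling | [12] |

Section II gives the channel model, and Section III states the results. Sections IV and V prove the converse and the achievability. Section VI derives the sum DoF, and Section VII concludes.

*Notations:* Bold letters denote vectors and matrices. The transpose and Hermitian transpose are $(\cdot)^T$ and $(\cdot)^H$, and $\mathrm{span}(\cdot)$ and $\mathrm{null}(\cdot)$ are the column space and the null space. We write $(a)^+=\max\{a,0\}$ and $\mathbf y^t=(\mathbf y(1),\dots,\mathbf y(t))$. Logarithms are to base 2, and matrices may be empty.

## II. Channel Model

The pairs are $\{1,2\}$ and $\{3,4\}$, and $\bar i$ denotes the partner of user $i$. User $i$ has $M_i$ antennas and the relay has $N$. All nodes are full duplex. In channel use $t$, the outputs of the multiple access (MAC) phase and the broadcast (BC) phase are

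$$
\mathbf y_r(t)=\sum_{i=1}^4\mathbf H_i(t)\mathbf x_i(t)+\mathbf n_r(t),\qquad
\mathbf y_i(t)=\mathbf G_i(t)\mathbf x_r(t)+\mathbf n_i(t).\tag{1}
$$

The noise vectors are independent and $\mathcal{CN}(\mathbf 0,\mathbf I)$. Every input satisfies $\mathbb E\|\mathbf x(t)\|^2\le P$.

The channel entries are drawn independently from a continuous (atomless) distribution. Every node knows the collection $\mathcal H$ of all channel matrices in advance. We allow two models.

- *Constant channel:* the matrices are drawn once. The results hold for almost every draw, and no average over $\mathcal H$ is taken.
- *Time-varying channel:* the matrices are drawn afresh in each use. Each entry $h$ satisfies $\mathbb E\log(1+|h|)<\infty$, so that the links have finite capacity.

User $i$ has a uniform message $W_i$ of rate $R_i$ for user $\bar i$, and the messages are independent. The input $\mathbf x_i(t)$ may depend on $(W_i,\mathbf y_i^{t-1})$, and $\mathbf x_r(t)$ may depend on $\mathbf y_r^t$. Our scheme uses neither feedback at the users nor the current output at the relay. After $n$ uses, user $i$ decodes $W_{\bar i}$ from $(W_i,\mathbf y_i^n)$.

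Let $\mathcal C(P)$ be the set of rate tuples achievable with vanishing error probability. As in [1], the optimal DoF region is the closed set

$$
\mathcal D^*=\Big\{\mathbf d\in\mathbb R_+^4:\ \sum_i\omega_id_i\le\limsup_{P\to\infty}\ \sup_{\mathbf R\in\mathcal C(P)}\frac{\sum_i\omega_iR_i}{\log P}\ \text{ for all }\boldsymbol\omega\in\mathbb R_+^4\Big\}.\tag{2}
$$

The optimal sum DoF $d_\Sigma^*$ is the maximum of $d_1+d_2+d_3+d_4$ over $\mathcal D^*$.

## III. Main Results

*Theorem 1 (Liu, Tao, and Yuan [1]):* For every antenna configuration $(M_1,M_2,M_3,M_4,N)$, the region $\mathcal D^*$ consists of the tuples $\mathbf d\in\mathbb R_+^4$ such that, for every $i$ and every $j\notin\{i,\bar i\}$,

$$d_i\le\min\{M_i,M_{\bar i}\},\tag{3a}$$

$$d_i+d_j\le N,\tag{3b}$$

$$d_i+d_{\bar i}+d_j\le\max\{M_i+M_{\bar i},N\}.\tag{3c}$$

*Corollary 1 ([1]):* Label the users so that $M_1\ge M_2$ and $M_3\ge M_4$. Put $N_{12}=\max\{M_1+M_2,N\}$ and $N_{34}=\max\{M_3+M_4,N\}$. Then

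$$
d_\Sigma^*=\min\Big\{2M_2+2M_4,\ 2N,\ N_{12}+M_4,\ N_{34}+M_2,\ \tfrac23(N_{12}+N_{34})\Big\}.\tag{4}
$$

*Remark 1 (Connection to [1]):* Each line of (3) gives four distinct inequalities, and these are the twelve inequalities of [1, Theorem 1]. Evaluating $N_{12}$ and $N_{34}$ in (4) gives the three formulas of [1, Corollary 1].

*Remark 2 (Dimension count):* Put $k_i=(M_i+M_{\bar i}-N)^+$. Then (3b) and (3c) together are equivalent to

$$
d_j+\max\{d_i,\ d_{\bar i},\ d_i+d_{\bar i}-k_i\}\le N\qquad\text{for all } i \text{ and } j\notin\{i,\bar i\}.\tag{5}
$$

## IV. DoF-Region Converse

We begin with the usual Gaussian bound, in conditional form.

*Lemma 1:* Let $\mathbf H$ be $\mathbf H_i(t)$, $\mathbf G_i(t)$, or $[\mathbf H_1(t)\cdots\mathbf H_4(t)]$. Let $\mathbf z=\mathbf H\mathbf x+\mathbf n$, where $\mathbb E\|\mathbf x\|^2\le4P$ and $\mathbf n\sim\mathcal{CN}(\mathbf 0,\mathbf I)$ is independent of $(\mathbf x,\mathcal H)$. Let $\boldsymbol\Pi$ and $\boldsymbol\Gamma$ be fixed functions of the channel matrices at time $t$, whose rows together form a unitary matrix. Then

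$$
h(\boldsymbol\Gamma\mathbf z\mid\boldsymbol\Pi\mathbf z,\mathcal H)-h(\boldsymbol\Gamma\mathbf n\mid\mathcal H)\le\mathbb E[\operatorname{rank}\mathbf H-\operatorname{rank}\boldsymbol\Pi\mathbf H]\log P+o(\log P),
$$

uniformly in $\mathbf x$ and $t$. In particular, an empty $\boldsymbol\Pi$ gives $I(\mathbf x;\mathbf z\mid\mathcal H)\le\mathbb E[\operatorname{rank}\mathbf H]\log P+o(\log P)$.

*Proof:* Fix $\mathcal H$. Let $p=\mathbb E[\|\mathbf x\|^2\mid\mathcal H]$, and let $m$ be the length of $\mathbf z$. Let $\mathbf z_*$ be the output for the input $\mathcal{CN}(\mathbf 0,P\mathbf I)$, so that $\mathbb E[\mathbf z\mathbf z^H]\preceq(1+p/P)\,\mathbb E[\mathbf z_*\mathbf z_*^H]$. Write $\mathbb E[\boldsymbol\Gamma\mathbf z_*\mid\boldsymbol\Pi\mathbf z_*]=\mathbf T\boldsymbol\Pi\mathbf z_*$. Since Gaussian vectors maximize entropy for given second moments,

$$
h(\boldsymbol\Gamma\mathbf z\mid\boldsymbol\Pi\mathbf z)\le h\big((\boldsymbol\Gamma-\mathbf T\boldsymbol\Pi)\mathbf z\big)\le h(\boldsymbol\Gamma\mathbf z_*\mid\boldsymbol\Pi\mathbf z_*)+m\log(1+p/P).
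$$

Moreover,

$$
h(\boldsymbol\Gamma\mathbf z_*\mid\boldsymbol\Pi\mathbf z_*)-h(\boldsymbol\Gamma\mathbf n)=\log\det(\mathbf I+P\mathbf H\mathbf H^H)-\log\det(\mathbf I+P\boldsymbol\Pi\mathbf H\mathbf H^H\boldsymbol\Pi^H).
$$

After division by $\log P$, the two log-determinants tend to $\operatorname{rank}\mathbf H$ and $\operatorname{rank}\boldsymbol\Pi\mathbf H$. This settles the constant channel.

For the time-varying channel, average over $\mathcal H$. Jensen's inequality gives $\mathbb E\log(1+p/P)\le\log5$. For $P\ge2$, both normalized log-determinants lie between $0$ and $m(1+\log(1+\|\mathbf H\|^2))$, so dominated convergence applies. ∎

Consider a sequence of reliable codes, and let $\epsilon$ denote a term that vanishes as $n\to\infty$. Apply the cut-set theorem [13] to the cut around sender $i$ and to the cut around receiver $\bar i$. It bounds $n(R_i-\epsilon)$ by each of

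$$
\sum_tI\big(\mathbf x_i(t);\mathbf H_i(t)\mathbf x_i(t)+\mathbf n_r(t)\mid\mathcal H\big)\quad\text{and}\quad\sum_tI\big(\mathbf x_r(t);\mathbf y_{\bar i}(t)\mid\mathcal H\big).
$$

Lemma 1 now gives (3a).

For (3b) and (3c), it suffices by relabeling to take $i=1$ and $j=3$. Write $\mathbf y=\mathbf y_r$. In the rest of this section, all information quantities are conditioned on $\mathcal H$ and on the noise sequences of the four users. Under this conditioning, $\mathbf y_i^t$ is a function of $\mathbf y^t$, and so $\mathbf x_i(t)$ is a function of $(W_i,\mathbf y^{t-1})$. Fano's inequality and the independence of the messages give

$$
I(W_i;\mathbf y^n\mid W_S)\ge n(R_i-\epsilon)\qquad\text{for every set } S \text{ of users with } \bar i\in S,\ i\notin S.\tag{6}
$$

By Lemma 1, the chain rule, and (6),

$$
\begin{aligned}
n\big(N\log P+o(\log P)\big)&\ge I(W_1,W_2,W_3;\mathbf y^n\mid W_4)\\
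&=I(W_3;\mathbf y^n\mid W_4)+I(W_2;\mathbf y^n\mid W_3,W_4)+I(W_1;\mathbf y^n\mid W_2,W_3,W_4)\\
&\ge n(R_1+R_3-2\epsilon)+I(W_2;\mathbf y^n\mid W_3,W_4).
\end{aligned}\tag{7}
$$

The last term is nonnegative, which proves (3b).

To prove (3c), we show that revealing $W_1$ raises this last term by at most $k_1$ DoF. Fix $t$, suppress it in the notation, and put $\Omega=(\mathbf y^{t-1},W_3,W_4)$. Let the rows of $\boldsymbol\Pi$ be an orthonormal basis of the left null space of $\mathbf H_1$, and let $\boldsymbol\Gamma$ complete them to a unitary matrix. Then

$$
I(W_2;\mathbf y\mid\Omega,W_1)=\big[h(\boldsymbol\Pi\mathbf y\mid\Omega,W_1)-h(\boldsymbol\Pi\mathbf n_r)\big]+\big[h(\boldsymbol\Gamma\mathbf y\mid\boldsymbol\Pi\mathbf y,\Omega,W_1)-h(\boldsymbol\Gamma\mathbf n_r)\big].
$$

Since $\boldsymbol\Pi\mathbf H_1=\mathbf 0$, we have $h(\boldsymbol\Pi\mathbf n_r)=h(\boldsymbol\Pi\mathbf y\mid\Omega,W_2)$. Dropping $W_1$ therefore bounds the first bracket by $I(W_2;\boldsymbol\Pi\mathbf y\mid\Omega)\le I(W_2;\mathbf y\mid\Omega)$.

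In the second bracket, $\mathbf x_1,\mathbf x_3,\mathbf x_4$ are known, so $\mathbf y$ may be replaced by $\mathbf z=\mathbf H_2\mathbf x_2+\mathbf n_r$. Drop all conditioning except $(\boldsymbol\Pi\mathbf z,\mathcal H)$. Almost surely,

$$
\operatorname{rank}\mathbf H_2-\operatorname{rank}\boldsymbol\Pi\mathbf H_2=\operatorname{rank}\mathbf H_1+\operatorname{rank}\mathbf H_2-\operatorname{rank}[\mathbf H_1\ \mathbf H_2]\le k_1,
$$

because $[\mathbf H_1\ \mathbf H_2]$ has full rank. So Lemma 1 bounds the second bracket by $k_1\log P+o(\log P)$.

Summing over $t$ and using (6), we obtain

$$
n(R_2-\epsilon)\le I(W_2;\mathbf y^n\mid W_1,W_3,W_4)\le I(W_2;\mathbf y^n\mid W_3,W_4)+n\big(k_1\log P+o(\log P)\big).\tag{8}
$$

Combining (7) and (8) and letting $n\to\infty$ gives $R_1+R_2+R_3\le(N+k_1)\log P+o(\log P)$. Since $N+k_1=\max\{M_1+M_2,N\}$, this proves (3c).

## V. DoF-Region Achievability

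We illustrate the scheme on the example of [1] and then give the general construction, which does not depend on the example.

### A. An example with $(M_1,M_2,M_3,M_4,N)=(6,5,4,4,9)$

Take $\mathbf d=(5,3,3,1)$. The signal spaces of users 1 and 2 meet in two dimensions. By sharing these, the two users occupy $5+3-2=6$ dimensions at the relay. Users 3 and 4 occupy $3+1=4$.

The relay cannot separate ten directions in $\mathbb C^9$, and it does not need to. Projecting out users 3 and 4 leaves five dimensions, enough for user 1 or user 2 alone. Projecting out users 1 and 2 leaves three, enough for user 3 or user 4 alone. Partners still overlap after the projection, but each removes its own signal on reception.

### B. Design of the precoding matrices

Let $\mathbf d$ satisfy (3). Since $\mathcal D^*$ is closed and rounding down preserves (3), we may assume that $\mathbf d$ is rational.

We may also assume that every $M_i\le N$. Indeed, a user with $M_i>N$ can switch off all but $N$ antennas. The constraints (3) survive, because (3a) and (3b) give $d_i,d_{\bar i}\le N$ and $d_i+d_{\bar i}+d_j\le N+M_{\bar i}$. After this reduction, $k_i\le\min\{M_i,M_{\bar i}\}$.

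Choose $L\ge1$ so that every $Ld_i$ is an integer, and work with blocks of $L$ channel uses. Let $\hat{\mathbf H}_i=\mathrm{diag}(\mathbf H_i(1),\dots,\mathbf H_i(L))$, and define $\hat{\mathbf G}_i$ likewise.

We use the following standard fact.

> **(G)** If a rational function of independent atomless complex random variables is defined and nonzero at one point, then it is almost surely defined and nonzero.

For polynomials, this follows by induction on the number of variables, since a nonzero polynomial in one variable has finitely many roots. In general, apply that case to the numerator and the denominator.

*Lemma 2:* Almost surely, there are matrices $\mathbf V_i\in\mathbb C^{LM_i\times Ld_i}$ such that the matrices $\boldsymbol\Phi_i=\hat{\mathbf H}_i\mathbf V_i$ have the following property. For all $i$ and $j\notin\{i,\bar i\}$, the columns of $\boldsymbol\Phi_j$ are linearly independent modulo $\mathrm{span}[\boldsymbol\Phi_i\ \boldsymbol\Phi_{\bar i}]$.

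*Proof:* *Step 1 (Beams).* Consider the pair $\{1,2\}$ in one channel use. For $i=1,2$, write $\mathbf H_i=[\mathbf A_i\ \mathbf B_i]$, where $\mathbf A_i$ has $k_1$ columns. If $k_1=0$, let $\mathbf C$ be empty. Otherwise $[\mathbf H_1\ \mathbf B_2]$ is square and almost surely invertible, and we put

$$
\mathbf C=[\mathbf H_1\ \mathbf 0]\,[\mathbf H_1\ \mathbf B_2]^{-1}\mathbf A_2.
$$

This is the projection of $\mathbf A_2$ onto $\mathrm{span}(\mathbf H_1)$ along $\mathrm{span}(\mathbf B_2)$. Hence its columns lie in both $\mathrm{span}(\mathbf H_1)$ and $\mathrm{span}(\mathbf H_2)$, and $\mathbf C=\mathbf A_1$ when $\mathbf A_1=\mathbf A_2$.

Call the $M_i$ columns of $[\mathbf C\ \mathbf B_i]$ the *beams* of user $i$. The first $k_1$ beams are shared by the two users. Define the beams of the pair $\{3,4\}$ in the same way, and write $\mathbf f(t)$ for the value of beam $\mathbf f$ in use $t$.

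*Step 2 (Directions).* From each beam $\mathbf f$, form $L$ *directions*

$$
\begin{bmatrix}w_{\mathbf f,\ell}(1)\,\mathbf f(1)\\ \vdots\\ w_{\mathbf f,\ell}(L)\,\mathbf f(L)\end{bmatrix}\in\mathbb C^{LN},\qquad\ell=1,\dots,L,
$$

where the weights $w_{\mathbf f,\ell}(t)$ are independent $\mathcal{CN}(0,1)$ variables. User $i$ lists its $LM_i$ directions beam by beam. The lists of two partners thus begin with the same $Lk_i$ directions.

Let $\boldsymbol\Phi_i$ consist of the first $Ld_i$ directions in the list of user $i$, as (3a) permits. They lie in $\mathrm{span}(\hat{\mathbf H}_i)$, so $\boldsymbol\Phi_i=\hat{\mathbf H}_i\mathbf V_i$ for some $\mathbf V_i$. The number of distinct directions used by the pair $\{i,\bar i\}$ is

$$
L\big(d_i+d_{\bar i}-\min\{d_i,d_{\bar i},k_i\}\big)=L\max\{d_i,\ d_{\bar i},\ d_i+d_{\bar i}-k_i\}.
$$

By (5), these and the $Ld_j$ directions of user $j$ number at most $LN$. It remains to show that any set of at most $LN$ directions is almost surely linearly independent.

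*Step 3 (Independence).* The directions are rational functions of the channel entries and the weights. By (G), applied to a maximal minor, it suffices to find one choice of these variables that makes the given set independent.

Take the channel constant in time, with $\mathbf A_1=\mathbf A_2$ and $\mathbf A_3=\mathbf A_4$. Let the columns of $\mathbf A_1,\mathbf B_1,\mathbf B_2,\mathbf A_3,\mathbf B_3,\mathbf B_4$ be $(1,a,\dots,a^{N-1})^T$ for distinct values of $a$. By the Vandermonde determinant, any $N$ or fewer of them are independent. So the inverses in Step 1 exist, and these columns are exactly the beams.

Number the given directions $1,2,\dots$ beam by beam. Give the $m$-th direction weight $1$ in the channel use $t\equiv m\pmod L$, and weight $0$ in the other uses. Each channel use then carries at most $N$ directions. They come from different beams, because each beam contributes at most $L$ consecutive numbers. The directions within each use are therefore independent, and different uses occupy disjoint coordinates. Hence the whole set is independent. ∎

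### C. Design of the relay matrix and decoding

The tuple $(d_2,d_1,d_4,d_3)$ also satisfies (3). Apply Lemma 2 to this tuple and to the channels $\mathbf G_i^T(t)$, and transpose the result. We obtain receiving matrices $\mathbf U_i\in\mathbb C^{Ld_{\bar i}\times LM_i}$. The rows of $\boldsymbol\Psi_i=\mathbf U_i\hat{\mathbf G}_i$ are independent modulo the span of the rows of the other pair's two matrices.

For each $i$, let $\{j,\bar j\}$ be the other pair. Define two orthogonal projectors on $\mathbb C^{LN}$:

- $\mathbf P_i=\mathbf P_{\bar i}$ has null space $\mathrm{span}[\boldsymbol\Phi_j\ \boldsymbol\Phi_{\bar j}]$;
- $\mathbf Q_i=\mathbf Q_{\bar i}$ has range $\mathrm{null}(\boldsymbol\Psi_j)\cap\mathrm{null}(\boldsymbol\Psi_{\bar j})$.

By Lemma 2, $\mathbf P_i\boldsymbol\Phi_i$ has full column rank. Likewise, $\boldsymbol\Psi_i\mathbf Q_i$ has full row rank, since a row vector annihilated by $\mathbf Q_i$ lies in the span of the rows of $\boldsymbol\Psi_j$ and $\boldsymbol\Psi_{\bar j}$.

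Let $\mathbf Z$ be an $LN\times LN$ matrix with independent $\mathcal{CN}(0,1)$ entries. The relay matrix is

$$
\mathbf F=\mathbf Q_1\mathbf Z\mathbf P_1+\mathbf Q_3\mathbf Z\mathbf P_3.\tag{9}
$$

Then $\boldsymbol\Psi_i\mathbf F=\boldsymbol\Psi_i\mathbf Q_i\mathbf Z\mathbf P_i$. Consequently, $\boldsymbol\Psi_i\mathbf F\boldsymbol\Phi_j=\mathbf 0$ for $j\notin\{i,\bar i\}$, so there is no interference between the pairs. The desired signal of user $i$ passes through the square matrix

$$
\mathbf K_i=\boldsymbol\Psi_i\mathbf F\boldsymbol\Phi_{\bar i}=(\boldsymbol\Psi_i\mathbf Q_i)\,\mathbf Z\,(\mathbf P_{\bar i}\boldsymbol\Phi_{\bar i}).
$$

This matrix is the identity when $\mathbf Z$ is a right inverse of the first factor times a left inverse of the last. By (G), all four matrices $\mathbf K_i$ are almost surely invertible. By Fubini's theorem, the weights and $\mathbf Z$ can be fixed once so that this holds for almost every channel.

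In each block, user $i$ sends $\alpha\mathbf V_i\mathbf s_i$, where the entries of $\mathbf s_i\in\mathbb C^{Ld_i}$ have modulus at most $\sqrt P$. In the next block, whose BC channels are the $\hat{\mathbf G}_i$ above, the relay sends $\beta\mathbf F$ times the block it received. The scalars $\alpha,\beta>0$ depend on the channels involved but not on $P$. They are chosen small enough that the power constraints hold for all $P\ge1$.

With the outputs and noises stacked over a block, user $i$ obtains

$$
\mathbf U_i\mathbf y_i=\alpha\beta\,\mathbf K_i\mathbf s_{\bar i}+\alpha\beta\,\boldsymbol\Psi_i\mathbf F\boldsymbol\Phi_i\mathbf s_i+\beta\,\boldsymbol\Psi_i\mathbf F\mathbf n_r+\mathbf U_i\mathbf n_i.\tag{10}
$$

It subtracts the second term, which it knows, and inverts $\alpha\beta\mathbf K_i$. The result is $\mathbf s_{\bar i}+\mathbf z_i$, where $\mathbf z_i$ is Gaussian with a nonsingular covariance $\boldsymbol\Sigma_i$ that does not depend on $P$.

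Take the entries of $\mathbf s_{\bar i}$ independent and uniform on the disc of radius $\sqrt P$. For a given channel,

$$
I(\mathbf s_{\bar i};\mathbf s_{\bar i}+\mathbf z_i)\ge h(\mathbf s_{\bar i})-h(\mathbf z_i)=Ld_{\bar i}\log(\pi P)-\log\det(\pi e\boldsymbol\Sigma_i).
$$

Point-to-point coding across blocks achieves this mutual information per block, and the delay of one block is negligible. In the time-varying model, coding achieves its average over the channel. Since mutual information is nonnegative, Fatou's lemma shows that this average is also at least $Ld_{\bar i}\log P-o(\log P)$.

Thus rates $R_i=d_i\log P-o(\log P)$ are simultaneously achievable, and $\mathbf d\in\mathcal D^*$. This completes the proof of Theorem 1. ∎

## VI. Sum DoF (Proof of Corollary 1)

The region (3) is convex and is invariant under exchanging $d_i$ with $d_{\bar i}$. As observed in [1], we may therefore take $d_1=d_2=u$ and $d_3=d_4=\sigma-u$, so that the sum DoF is $2\sigma$. The constraints become $\sigma\le N$ and

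$$
\max\{0,\ \sigma-M_4,\ 2\sigma-N_{34}\}\le u\le\min\{\sigma,\ M_2,\ N_{12}-\sigma\}.
$$

A feasible $u$ exists exactly when each term on the left is at most each term on the right. Since $0\le\sigma\le N\le\min\{N_{12},N_{34}\}$, the only comparisons that do not hold automatically are

$$
\sigma\le M_2+M_4,\qquad2\sigma\le N_{12}+M_4,\qquad2\sigma\le N_{34}+M_2,\qquad3\sigma\le N_{12}+N_{34}.
$$

Together with $\sigma\le N$, they give (4). ∎

## VII. Conclusion

We have reproved the DoF region of the asymmetric two-pair MIMO TWRC from the single dimension count (5). The converse reads this count off the chain rule (7). The achievability realizes it with ordinary signal alignment and the relay matrix (9). In particular, the relay need not form or decode network-coded symbols, and feedback to the users does not enlarge the region.

## References

[1] K. Liu, M. Tao, and X. Yuan, "Optimal DoF region for the asymmetric two-pair MIMO two-way relay channel," arXiv:1605.01184, 2016.

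[2] B. Rankov and A. Wittneben, "Spectral efficient protocols for half-duplex fading relay channels," *IEEE J. Sel. Areas Commun.*, vol. 25, no. 2, 2007.

[3] S. Zhang, S. C. Liew, and P. P. Lam, "Hot topic: Physical-layer network coding," in *Proc. ACM MobiCom*, 2006.

[4] N. Lee, J.-B. Lim, and J. Chun, "Degrees of freedom of the MIMO Y channel: Signal space alignment for network coding," *IEEE Trans. Inf. Theory*, vol. 56, no. 7, 2010.

[5] A. Chaaban, K. Ochs, and A. Sezgin, "The degrees of freedom of the MIMO Y-channel," arXiv:1305.3054, 2013.

[6] C. Wang, "Beyond one-way communication: Degrees of freedom of multi-way relay MIMO interference networks," arXiv:1401.5582, 2014.

[7] Y. Tian and A. Yener, "Degrees of freedom for the MIMO multi-way relay channel," arXiv:1308.1389, 2013.

[8] K. Liu and M. Tao, "Generalized signal alignment: On the achievable DoF for multi-user MIMO two-way relay channels," *IEEE Trans. Inf. Theory*, vol. 61, no. 6, 2015.

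[9] E. Yilmaz, R. Zakhour, D. Gesbert, and R. Knopp, "Multi-pair two-way relay channel with multiple antenna relay station," in *Proc. IEEE ICC*, 2010.

[10] R. S. Ganesan, H. Al-Shatri, A. Kuehne, T. Weber, and A. Klein, "Pair-aware interference alignment in multi-user two-way relay networks," *IEEE Trans. Wireless Commun.*, 2013.

[11] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

[12] R. McNaughton, "Scheduling with deadlines and loss functions," *Management Science*, vol. 6, no. 1, 1959.

[13] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
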